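\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\tQ}{\tilde Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

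\title[Equivalence of Casimir forces]{A short proof of the equivalence of three approaches to the scalar Casimir force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang and Strohmaier showed that zeta regularisation, the stress energy tensor and a determinant of single layer operators lead to the same Casimir force between compact Dirichlet obstacles. We give a short self-contained proof of their theorem, based on the simultaneous diagonalisation of two positive quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

The vacuum energy of a quantum field depends on the position of the bodies placed in it, and this results in a force between them \cite{Casimir}. Three approaches to this force are in common use.
\begin{itemize}
\item[(1)] One differentiates an energy defined by continuation of a spectral zeta function.
\item[(2)] One computes the flux of the renormalised stress energy tensor through a surface around one of the bodies (see e.g.\ \cite{BM,DLP}).
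\item[(3)] One differentiates an energy given by a frequency integral of the logarithm of a Fredholm determinant (see e.g.\ \cite{EGJK,KK}).
\end{itemize}
For the scalar field with Dirichlet conditions, Hanisch, Strohmaier and Waters \cite{HSW} identified the energy in (3) as a relative trace. Building on this, Fang and Strohmaier \cite{FS} proved that the three forces agree. The trace formula has since been extended to the Maxwell field \cite{SW}, and to Lipschitz obstacles with Neumann and transmission conditions \cite{HS}. We know of no proof of the equivalence other than that of \cite{FS}. The purpose of this paper is to give a simpler one.

Fix $d\geq2$ and a mass $m\geq0$. Let $\calO\subset\R^d$ be open, bounded and smoothly bounded, with components $\calO_1,\ldots,\calO_N$ and connected exterior $\calE=\R^d\setminus\overline\calO$. Denote by $T_\ren$ and $T_\rel$ the renormalised and the relative stress energy tensor (Definition \ref{def:T}), by $E_\rel$ the integral of $(T_\rel)_{00}$ over $\R^d$, and, for $m>0$, by $E_\reg$ the zeta regularised energy (Definition \ref{def:reg}). Let $Q_{\rmi\omega}$ be the single layer operator of $-\Delta+\omega^2$ on $\partial\calO$, let $\tQ_{\rmi\omega}$ be the direct sum of the single layer operators of the individual obstacles, and put $Q_\rel(\omega)=Q_{\rmi\omega}\tQ_{\rmi\omega}^{-1}$.

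Now fix $j$ and $Z\in\R^d$. Replacing $\calO_j$ by $\calO_j+\epsilon Z$, with the other obstacles at rest, makes both energies functions of a small parameter $\epsilon$. Let $\Sigma\subset\calE$ be a smooth closed hypersurface homologous to $\partial\calO_j$ in $\overline\calE$, with outward unit normal $n$ and surface measure $\mathrm d\sigma$.

\begin{theorem}[Fang--Strohmaier {\cite[Theorem 1.1]{FS}}]\label{main}
The density $(T_\rel)_{00}$ is integrable, and
\begin{equation}\label{main1}
E_\rel=\frac1{2\pi}\int_m^\infty\frac{\omega}{\sqrt{\omega^2-m^2}}\log\det Q_\rel(\omega)\der\omega .
\end{equation}
The derivative of $E_\rel(\epsilon)$ at $\epsilon=0$ exists and is equal to $F_iZ^i$, with
\begin{equation}\label{main2}
F_i=\int_\Sigma(T_\rel)_{ik}n^k\der\sigma=\int_\Sigma(T_\ren)_{ik}n^k\der\sigma .
\end{equation}
For $m>0$ the difference $E_\rel(\epsilon)-E_\reg(\epsilon)$ does not depend on $\epsilon$.
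\end{theorem}

The proof in \cite{FS} starts from the trace formula of \cite{HSW}, which requires low energy expansions and bounds on the Dirichlet-to-Neumann map in complex sectors. Kernel estimates at the boundary and at infinity are then used to integrate the energy density and to dispose of a divergence term in it. The force is obtained from a Hadamard variation formula for unbounded domains, together with differentiability of the relative resolvent in trace norm.

None of these steps is needed below. At imaginary frequency the operators $Q=Q_{\rmi\omega}$ and $\tQ=\tQ_{\rmi\omega}$ are positive, so we can solve the eigenvalue problem
\[
Qf_n=(1+\mu_n)\tQ f_n .
\]
Normalise the potential $u_n$ of $f_n$ to have energy one. The relative resolvent is then $\sum_n\mu_n\,u_n\otimes u_n$. Hence the energy density is integrable because $\sum_n|\mu_n|$ is finite, with a bound that is integrable in the frequency. The divergence term contributes a multiple of $\sum_n\mu_n$, which is the trace of a block matrix with zero diagonal. The force follows by applying the divergence theorem to each $u_n$ on a region that contains the obstacle. In particular no boundary values of Green's functions are taken, and the case $d=2$, $m=0$ needs no separate treatment. Finally, the zeta function is reduced to that of bounded domains by regarding a large sphere as one more obstacle.

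Several ingredients come from earlier work. The idea of evaluating the flux exactly, as $\Tr(Q^{-1}\partial_\epsilon Q)$, is due to Reid, White and Johnson \cite{RWJ}, who carried it out for the matrices of an electromagnetic boundary element method; see also \cite{BE}. Imaginary frequency formulae for the stress tensor go back to \cite{DLP}. The Krein type formula \eqref{krein} and the identity \eqref{Xiomega} appear in \cite{HSW} and are proved again here. The single layer operator as a coercive form on distributions supported in a compact set can be found in \cite{CCC}. The discretised eigenvalue problem is used in \cite{SBS} to compute the determinant. What appears to be new is the use of its eigenfunctions, in the energy norm, in place of the analysis at the boundary and at infinity.

No result of \cite{FS} or \cite{HSW} is assumed. Apart from textbook analysis we quote only the meromorphic continuation of the zeta function of a bounded smooth domain, and this serves only to show that $E_\reg$ is defined.

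Section \ref{sec:res} constructs the functions $u_n$, and Section \ref{sec:T} expresses the two tensors through them. The energy, the force and the zeta function are treated in Sections \ref{sec:E}, \ref{sec:F} and \ref{sec:zeta}, and Section \ref{sec:proof} collects the results. Appendix \ref{app:free} contains two elementary bounds. Appendix \ref{app:bdry}, which is not used in the proof, shows that in the first integral of \eqref{main2} the surface may also touch the obstacles.

\subsection{Notations}
Function spaces are real, and are complexified when necessary. We write $\langle\cdot,\cdot\rangle$ for the distributional pairing, $\hat f$ for the unitary Fourier transform and $\|\cdot\|_1$ for the trace norm. Repeated tensor indices are summed. The variables $\tau>0$ and $\omega$ are always related by
\[
\omega^2=\tau^2+m^2 .
\]
A function of $\omega>0$ is called \emph{tame} if it is bounded in modulus by $C(1+|\log\omega|)^\ell e^{-c\omega}$ for some $C,c,\ell>0$. Tameness is preserved by sums, products and multiplication by polynomials. Such a bound is integrable over $\tau\in(0,\infty)$, and its product with $\tau$ tends to zero at both ends of this interval.

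\section{The Dirichlet resolvent and the single layer operator}\label{sec:res}

Until the end of Section \ref{sec:E} we let $K_1,\ldots,K_N\subset\R^d$ be arbitrary disjoint compact sets of measure zero. Theorem \ref{main} concerns $K_p=\partial\calO_p$. Put $K=\bigcup_pK_p$ and $X=\R^d\setminus K$. Let $-\Delta_K$ be the Laplacian on $L^2(\R^d)$ with form domain $H^1_0(X)$, and set
\[
R_K=(-\Delta_K+\omega^2)^{-1},\qquad H_K=(-\Delta_K+m^2)^{\frac12}.
\]
The subscript ``free'' stands for the empty set. For any operator $A_K$ depending on $K$ we define
\[
A_\rel=(A_K-A_\free)-\sum_{p=1}^N(A_{K_p}-A_\free).
\]
The operator $R_\free$ is convolution with an even function $G$, and it maps $H^{-1}(\R^d)$ onto $H^1(\R^d)$. Away from the origin all derivatives of $G$ are tame (Lemma \ref{lem:G}).

\subsection{The single layer operator}
Let $\calB_p$ be the closed subspace of $H^{-1}(\R^d)$ of distributions supported in $K_p$. Let $\calB=\bigoplus_p\calB_p$ be the Hilbert direct sum, with inner product $(\cdot,\cdot)$. Fix $\chi_p\in C_0^\infty(\R^d)$ with disjoint supports such that $\chi_p=1$ near $K_p$. The map $f\mapsto(\chi_pf)_p$ identifies $\calB$ with the space of all $f\in H^{-1}(\R^d)$ supported in $K$, and
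\begin{equation}\label{norms}
\|f\|_\calB\leq C\|f\|_{H^{-1}},
\end{equation}
where $C$ depends only on the $\chi_p$. We define $S:\calB\to L^2(\R^d)$ and $Q:\calB\to\calB$ by
\begin{equation}\label{defQ}
Sf=G*f,\qquad (Qf,g)=\langle g,Sf\rangle=\int_{\R^d}\frac{\hat f(\xi)\overline{\hat g(\xi)}}{|\xi|^2+\omega^2}\der\xi .
\end{equation}
Both are bounded and smooth in $\omega$ in operator norm. Write $Q=\tQ+W$, where $\tQ$ consists of the diagonal blocks and $W$ of the off-diagonal blocks.

\begin{rem}\label{rem:classical}
If $K_p=\partial\calO_p$, the restriction map $\gamma:H^1(\R^d)\to H^{1/2}(\partial\calO)$ is onto and has kernel $H^1_0(X)$ \cite[Chapter 3]{McLean}. Thus $\gamma^*$ identifies $H^{-1/2}(\partial\calO)$ with $\calB$, and \eqref{defQ} becomes the form of $Q_{\rmi\omega}=\gamma R_\free\gamma^*$. It follows that $Q\tQ^{-1}$ is similar to $Q_\rel(\omega)$ acting on $H^{1/2}(\partial\calO)$. The determinant of the latter is the same on $L^2(\partial\calO)$, since $Q_\rel(\omega)-1$ is smoothing.
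\end{rem}

When $K_j$ is replaced by $K_j+\epsilon Z$ we translate the $j$-th summand back. In this way $Q$, $\tQ$ and $W$ act on the same space $\calB$ for all small $\epsilon$. A dot denotes $\partial_\epsilon$.

\begin{lemma}\label{lem:Q}
The following statements hold uniformly for small $|\epsilon|$.
\begin{enumerate}
\item Both $Q$ and $\tQ$ are bounded below by $c(1+\omega^2)^{-1}$ for some $c>0$.
\item The operator $\tQ$ is independent of $\epsilon$. The operator $W$ is smooth in $(\omega,\epsilon)$ in trace norm, and $\|W\|_1$ and $\|\dot W\|_1$ are tame.
\item $\Tr(\tQ^{-1}W)=\Tr(\tQ^{-1}\partial_\omega W)=\Tr(\tQ^{-1}\dot W)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound for $Q$ follows from $|\xi|^2+\omega^2\leq(1+\omega^2)(1+|\xi|^2)$ and \eqref{norms}, where the same cut-offs serve for all small $\epsilon$. Restricting it to each $\calB_p$ gives the bound for $\tQ$.

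Convolution commutes with translations, so $\tQ$ does not depend on $\epsilon$. Moreover, $(Wf,g)=\langle g\otimes f,w\rangle$ with the smooth compactly supported kernel
\begin{equation}\label{w}
w(x,y)=\sum_{p\neq q}\chi_p(x)\chi_q(y)\,G\big(x-y+\epsilon(\delta_{pj}-\delta_{qj})Z\big).
\end{equation}
Here the argument of $G$ stays away from zero, so (2) follows from Lemmas \ref{lem:G} and \ref{lem:trace}. The operators in (3) are trace-class and their diagonal blocks vanish.
\end{proof}

\begin{lemma}
The resolvents satisfy
\begin{equation}\label{krein}
R_K-R_\free=-SQ^{-1}S^*,\qquad R_\rel=S(\tQ^{-1}-Q^{-1})S^*=SQ^{-1}W\tQ^{-1}S^* .
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in L^2(\R^d)$ put $f=Q^{-1}S^*\phi$ and $u=R_\free\phi-Sf\in H^1(\R^d)$. For all $g\in\calB$ we have $\langle g,u\rangle=(S^*\phi-Qf,g)=0$. Since $\calB$ is the annihilator of $C_0^\infty(X)$ in $H^{-1}(\R^d)$, this means that $u\in H^1_0(X)$. Also $(-\Delta+\omega^2)u=\phi-f$, which equals $\phi$ in $X$. Hence $u=R_K\phi$, which is the first formula. Applying it to each $K_p$ gives $\sum_p(R_{K_p}-R_\free)=-S\tQ^{-1}S^*$, and the second follows.
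\end{proof}

\subsection{Simultaneous diagonalisation}
By Lemma \ref{lem:Q} the self-adjoint operator $A=\tQ^{-1/2}W\tQ^{-1/2}$ is trace-class, and $1+A=\tQ^{-1/2}Q\tQ^{-1/2}$ is positive and invertible. Choose an orthonormal eigenbasis $(b_n)$ of $A$, with eigenvalues $\mu_n>-1$, and put
\[
f_n=(1+\mu_n)^{-\frac12}\,\tQ^{-\frac12}b_n,\qquad u_n=Sf_n .
\]
Then $(Q^{1/2}f_n)$ is an orthonormal basis of $\calB$, and
\begin{equation}\label{inverse}
Q^{-1}=\sum_n(\cdot,f_n)f_n,\qquad \tQ^{-1}-Q^{-1}=\sum_n\mu_n(\cdot,f_n)f_n .
\end{equation}
The first series converges strongly and the second in trace norm. The basis is chosen separately for each value of the parameters, and it will never be differentiated or integrated with respect to them.

\begin{proposition}\label{prop:modes}
The sum $\sum_n|\mu_n|$ is tame, and
\begin{equation}\label{key}
\sum_n\mu_n=0,\qquad \int_{\R^d}\big(|\nabla u_n|^2+\omega^2u_n^2\big)\der x=1 .
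\end{equation}
On $X\times X$ the operators $R_K-R_\free$ and $R_\rel$ have the kernels
\begin{equation}\label{kernels}
\kappa(x,y)=-\sum_nu_n(x)u_n(y),\qquad \kappa_\rel(x,y)=\sum_n\mu_nu_n(x)u_n(y),
\end{equation}
with convergence in $C^\infty(X\times X)$. These kernels are smooth in $(\omega,x,y)$. On a compact subset of $X\times X$ each of their derivatives in $(x,y)$ is uniformly tame, with a rate $c$ that depends only on the subset.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Q}, $\|A\|_1\leq\|\tQ^{-1}\|\,\|W\|_1$ is tame and $\Tr A=0$. Since $(-\Delta+\omega^2)u_n=f_n$, the integral in \eqref{key} is $\langle f_n,u_n\rangle=(Qf_n,f_n)=1$.

Let $U\Subset X$ be open and let $\chi\in C_0^\infty(\R^d\setminus\overline U)$ be one near $K$. For $x\in U$ we have
\[
Sf(x)=\langle f,\chi\,G(x-\cdot)\rangle=(f,e_x)
\]
with a vector $e_x\in\calB$. By Lemma \ref{lem:G} it is smooth in $(\omega,x)$, and $\sup_{x\in U}\|\partial^\alpha e_x\|$ is tame with a rate independent of $\alpha$. By \eqref{krein},
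\[
\kappa(x,y)=-(Q^{-1}e_x,e_y),\qquad\kappa_\rel(x,y)=\big((\tQ^{-1}-Q^{-1})e_x,e_y\big).
\]
The bounds now follow from Lemma \ref{lem:Q}(1). The expansions follow from \eqref{inverse}, because strong convergence is uniform on compact subsets of $\calB$.
\end{proof}

\begin{proposition}\label{prop:Xi}
The function $\Xi=\log\det(Q\tQ^{-1})$ is smooth in $(\omega,\epsilon)$. Both $\Xi$ and $\dot\Xi$ are tame, uniformly for small $|\epsilon|$, and
\begin{align}
\partial_\omega\Xi&=2\omega\Tr R_\rel,\label{Xiomega}\\
\dot\Xi&=\sum_n(\dot Wf_n,f_n)=-\sum_n\mu_n(\dot Wf_n,f_n).\label{Xidot}
\end{align}
\end{proposition}

\begin{proof}
We have $\Xi=\sum_n\log(1+\mu_n)$. Summing $\frac{\mu}{1+\mu}\leq\log(1+\mu)\leq\mu$ over the eigenvalues gives $\Tr(Q^{-1}W)\leq\Xi\leq0$, so $\Xi$ is tame.

Let $\partial$ be $\partial_\omega$ or $\partial_\epsilon$. We apply Jacobi's formula $\partial\log\det M=\Tr(M^{-1}\partial M)$ \cite[Chapter IV]{GK} to $M=1+W\tQ^{-1}$, and then use Lemma \ref{lem:Q}(3). This gives
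\[
\partial\Xi=\Tr(Q^{-1}\partial W)-\Tr(Q^{-1}W\tQ^{-1}\partial\tQ)=\Tr\big((Q^{-1}-\tQ^{-1})\,\partial Q\big).
\]
By \eqref{defQ} we have $\partial_\omega Q=-2\omega S^*S$, and so \eqref{krein} yields \eqref{Xiomega}. For $\partial=\partial_\epsilon$ the formula reads $\dot\Xi=\Tr(Q^{-1}\dot W)=\Tr((Q^{-1}-\tQ^{-1})\dot W)$. This is tame, and \eqref{inverse} turns it into \eqref{Xidot}.
\end{proof}

\section{The renormalised and the relative stress energy tensor}\label{sec:T}

We use the definitions of \cite{FS}. The two point function of the ground state is the kernel of $\frac12H_K^{-1}e^{-\rmi tH_K}$, understood as a form on $C_0^\infty(X)$. Let $\calK(t,x,y)$ be the distribution on $\R\times X\times X$ obtained by subtracting the free two point function from it. Let $\eta=\mathrm{diag}(-1,1,\ldots,1)$ be the Minkowski metric.

\begin{definition}\label{def:T}
For $0\leq a,b\leq d$ the renormalised stress energy tensor is
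\[
(T_\ren)_{ab}(x)=\Big[\partial'_a\partial_b-\tfrac12\eta_{ab}\big(\eta^{rs}\partial'_r\partial_s+m^2\big)\Big]\calK(t-t',x,x')\Big|_{(t',x')=(t,x)},
\]
where primed derivatives act on $(t',x')$. The relative tensor is $T_\rel=T_\ren-\sum_pT_{\ren,p}$, where $T_{\ren,p}$ is the renormalised tensor of $K_p$ alone.
\end{definition}

Applying the same operation to $\cosh(\tau t)u(x)u(y)$ in place of $\calK$ produces the symmetric tensor $\theta(u)$ with $\theta_{0i}(u)=0$ and
\begin{equation}\label{theta}
\begin{aligned}
\theta_{00}(u)&=\tfrac12\big(|\nabla u|^2+\omega^2u^2\big)-\tau^2u^2,\\
\theta_{ik}(u)&=\partial_iu\,\partial_ku-\tfrac12\delta_{ik}\big(|\nabla u|^2+\omega^2u^2\big),\qquad 1\leq i,k\leq d .
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:T}
The distribution $\calK$ is smooth near $\{0\}\times X\times X$, and on $X$ we have
\begin{equation}\label{Tmodes}
T_\ren=-\frac1\pi\int_0^\infty\sum_n\theta(u_n)\der\tau,\qquad
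T_\rel=\frac1\pi\int_0^\infty\sum_n\mu_n\theta(u_n)\der\tau .
\end{equation}
For each $\tau$ the series converge locally uniformly on $X$. Their sums are continuous in $(\tau,x)$ and tame locally uniformly in $x$.
\end{theorem}

\begin{proof}
Let $U\Subset X$ be open and $\phi\in C_0^\infty(U)$. We use
\[
\frac{e^{-s\lambda}}{2\lambda}=\frac1\pi\int_0^\infty\frac{\cos(\tau s)}{\lambda^2+\tau^2}\der\tau,\qquad \lambda>0,\quad s\geq0 .
\]
By \eqref{krein} we have $R_K\leq R_\free$. The case $s=0$ therefore gives $\langle\phi,H_K^{-1}\phi\rangle\leq\langle\phi,H_\free^{-1}\phi\rangle\leq\int|\xi|^{-1}|\hat\phi|^2\der\xi$, which is finite since $d\geq2$. The spectral theorem and Fubini's theorem now give, for $s\geq0$,
\[
\tfrac12\big\langle\phi,(H_K^{-1}e^{-sH_K}-H_\free^{-1}e^{-sH_\free})\phi\big\rangle=\frac1\pi\int_0^\infty\cos(\tau s)\,\langle\kappa,\phi\otimes\phi\rangle\der\tau .
\]
The left hand side is holomorphic for $\Re s>0$ and continuous for $\Re s\geq0$. By Proposition \ref{prop:modes} the right hand side is holomorphic in a strip $|\Im s|<c$, with $c$ depending only on $U$. We may therefore put $s=\rmi t$. After polarisation this gives
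\[
\calK(t,x,y)=\frac1\pi\int_0^\infty\cosh(\tau t)\,\kappa(x,y)\der\tau,\qquad |t|<c,\quad x,y\in U .
\]
By Proposition \ref{prop:modes} we can differentiate under the integral any number of times. The same holds for each $K_p$, and \eqref{kernels} gives \eqref{Tmodes}. The sums in \eqref{Tmodes} are combinations of derivatives of $\kappa$ and $\kappa_\rel$ on the diagonal, with coefficients polynomial in $\omega$, so they have the stated properties.
\end{proof}

\section{The relative energy and the determinant}\label{sec:E}

\begin{theorem}\label{thm:E}
The function $(T_\rel)_{00}$ is integrable on $\R^d$, and its integral is
\begin{equation}\label{Erel}
E_\rel=-\frac1\pi\int_0^\infty\tau^2\Tr R_\rel\der\tau=\frac1{2\pi}\int_0^\infty\Xi\der\tau .
\end{equation}
\end{theorem}

\begin{proof}
Since $\tau\leq\omega$ we have $|\theta_{00}(u)|\leq\frac12(|\nabla u|^2+\omega^2u^2)$, and so $\|\theta_{00}(u_n)\|_{L^1(\R^d)}\leq\frac12$ by \eqref{key}. As $\sum_n|\mu_n|$ is tame, \eqref{Tmodes} shows that $(T_\rel)_{00}$ is integrable, and that we may integrate first in $x$, term by term. By \eqref{key} and \eqref{kernels},
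\[
\sum_n\mu_n\int_{\R^d}\theta_{00}(u_n)\der x=\frac12\sum_n\mu_n-\tau^2\sum_n\mu_n\|u_n\|_{L^2}^2=-\tau^2\Tr R_\rel .
\]
This proves the first equality. By \eqref{Xiomega} we have $\tau^2\Tr R_\rel=\frac12\tau\,\partial_\tau\Xi$. Integration by parts gives the second equality, with no boundary terms since $\Xi$ is tame.
\end{proof}

\begin{rem}
This also recovers the description of $E_\rel$ as a trace. The identity $\lambda=\frac2\pi\int_0^\infty\big(1-\frac{\tau^2}{\lambda^2+\tau^2}\big)\der\tau$ gives $H_\rel=-\frac2\pi\int_0^\infty\tau^2R_\rel\der\tau$ as forms on $C_0^\infty(X)$. The integral converges in trace norm, because $\omega^2\|R_\rel\|_1\leq\sum_n|\mu_n|$ by \eqref{key}. Hence $H_\rel$ extends to a trace-class operator and $E_\rel=\frac12\Tr H_\rel$.
\end{rem}

\section{The flux formula and equivalence of approaches (2) and (3)}\label{sec:F}

In this section $K_p=\partial\calO_p$, derivatives in $\epsilon$ are taken at $\epsilon=0$, and $\partial_Z=Z^i\partial_i$. The next lemma is a scalar version of the computation in \cite{RWJ}.

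\begin{lemma}\label{lem:flux}
For every $f\in\calB$,
\[
\int_\Sigma\theta_{ik}(Sf)Z^in^k\der\sigma=-\tfrac12(\dot Wf,f).
\]
\end{lemma}

\begin{proof}
For smooth $u$, differentiation of \eqref{theta} gives
\begin{equation}\label{div}
\partial_k\big(\theta_{ik}(u)Z^i\big)=(\Delta u-\omega^2u)\,\partial_Zu .
\end{equation}
For $u=Sf$ this vanishes in $X$, so the flux depends only on the homology class of $\Sigma$ in $\calE$. The inclusion $\calE\subset\overline\calE$ is a homotopy equivalence. We may thus assume that $\Sigma=\partial\Omega$, where $\Omega$ is a smoothly bounded neighbourhood of $\overline{\calO_j}$ whose closure meets no other $\overline{\calO_p}$.

Write $f=g+h$ with $g=\chi_jf$. Since $G$ is even, \eqref{w} gives $(\dot Wf,f)=2\langle g,\partial_ZG*h\rangle$. It therefore suffices to prove
\begin{equation}\label{gauss}
\int_{\partial\Omega}\theta_{ik}\big(G*(g+h)\big)Z^in^k\der\sigma=-\langle g,\partial_ZG*h\rangle
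\end{equation}
for all distributions $g$ and $h$ with compact support in $\Omega$ and $\R^d\setminus\overline\Omega$ respectively.

Suppose first that $g$ and $h$ are smooth. By \eqref{div} and the divergence theorem on $\Omega$, the left hand side equals $-\langle g,\partial_ZG*g\rangle-\langle g,\partial_ZG*h\rangle$. The first term vanishes because $\partial_ZG$ is odd. In general we mollify $g$ and $h$. The mollifications of $G*g$ and $G*h$ converge in $C^\infty$ away from $\supp g$ and $\supp h$ respectively, so both sides of \eqref{gauss} pass to the limit.
\end{proof}

\begin{theorem}\label{thm:F}
The function $E_\rel(\epsilon)$ is differentiable, and
\[
\dot E_\rel=\int_\Sigma(T_\ren)_{ik}Z^in^k\der\sigma=\int_\Sigma(T_\rel)_{ik}Z^in^k\der\sigma .
\]
\end{theorem}

\begin{proof}
Since $\dot\Xi$ is tame uniformly in $\epsilon$, we may differentiate \eqref{Erel} to get $\dot E_\rel=\frac1{2\pi}\int_0^\infty\dot\Xi\der\tau$. The surface $\Sigma$ is a compact subset of $X$, so by Theorem \ref{thm:T} the two fluxes can be computed term by term. By Lemma \ref{lem:flux} they are
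\[
\frac1{2\pi}\int_0^\infty\sum_n(\dot Wf_n,f_n)\der\tau\qquad\text{and}\qquad-\frac1{2\pi}\int_0^\infty\sum_n\mu_n(\dot Wf_n,f_n)\der\tau .
\]
By \eqref{Xidot} both are equal to $\frac1{2\pi}\int_0^\infty\dot\Xi\der\tau$.
\end{proof}

\section{Zeta regularisation and equivalence of approaches (1) and (3)}\label{sec:zeta}

Throughout this section $m>0$.

\begin{definition}\label{def:reg}
For large $\Re s$ let $\zeta_\calO(s)=\Tr(H_{\partial\calO}^{-2s}-H_\free^{-2s})$. The regularised energy $E_\reg$ is the constant Laurent coefficient at $s=-\frac12$ of the meromorphic continuation of $\frac12\zeta_\calO$. We write $E^p_\reg$ for the regularised energy of $\calO_p$ alone.
\end{definition}

That this makes sense is part of Theorem \ref{thm:zeta}. We begin with a lemma on general sets $K_p$ as in Section \ref{sec:res}.

\begin{lemma}\label{lem:D}
There is an entire function $D$ with values in the trace-class operators such that $D(s)=(H^{-2s})_\rel$ for $\Re s>0$. It satisfies $\Tr D(-\frac12)=2E_\rel$.
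\end{lemma}

\begin{proof}
Regard $R_\rel$ as a function of $z=\tau^2$. Since $m>0$, \eqref{krein} and Lemma \ref{lem:Q} show that it is smooth on $[0,\infty)$ in trace norm, with $\|R_\rel\|_1=O(e^{-c\sqrt z})$. For $\Re s<1$ define
\[
D(s)=\frac{\sin\pi s}{\pi}\int_0^\infty z^{-s}R_\rel\der z .
\]
Taylor expansion at $z=0$ continues the integral meromorphically to $\C$, with at most simple poles at $s=1,2,\ldots$. These are cancelled by the sine, so $D$ is entire.

For $0<\Re s<1$ and $\lambda>0$ we have $\lambda^{-2s}=\frac{\sin\pi s}{\pi}\int_0^\infty z^{-s}(\lambda^2+z)^{-1}\der z$. Hence $D(s)=(H^{-2s})_\rel$ in this strip. Both sides are holomorphic in operator norm for $\Re s>0$, so they agree there as well. The value at $s=-\frac12$ is given by the first equality in \eqref{Erel}.
\end{proof}

We now use the following classical theorem \cite{Seeley}. \emph{If $\nu_1,\nu_2,\ldots$ are the Dirichlet eigenvalues of a bounded open subset of $\R^d$ with smooth boundary, then $\sum_k(\nu_k+m^2)^{-s}$ converges absolutely for $\Re s>d/2$ and continues meromorphically to $\C$.}

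\begin{theorem}\label{thm:zeta}
The operator $H_{\partial\calO}^{-2s}-H_\free^{-2s}$ is trace-class for $\Re s>d/2$, the function $\zeta_\calO$ continues meromorphically to $\C$, and
\[
E_\reg=E_\rel+\sum_{p=1}^NE_\reg^p .
\]
\end{theorem}

\begin{proof}
Let $B$ be an open ball containing $\overline\calO$. Let $D_B$ be the entire function that Lemma \ref{lem:D} assigns to the two sets $\partial\calO$ and $\partial B$. For $\Re s>0$ we then have
\[
H_{\partial\calO}^{-2s}-H_\free^{-2s}=\big(H_{\partial\calO\cup\partial B}^{-2s}-H_{\partial B}^{-2s}\big)-D_B(s).
\]
Both operators in the bracket respect the decomposition $L^2(B)\oplus L^2(\R^d\setminus B)$, and they coincide on the second summand. On the first they are powers of the Dirichlet operator $-\Delta+m^2$ on the bounded sets $\calO$ and $B\setminus\overline\calO$, and on $B$, respectively. The first two claims thus follow from the theorem just quoted. They hold for each $\calO_p$ in the same way.

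Now let $D$ be the function assigned to $\partial\calO_1,\ldots,\partial\calO_N$. The identity $\zeta_\calO-\sum_p\zeta_{\calO_p}=\Tr D$ holds for $\Re s>d/2$ and therefore on $\C$. Comparing constant Laurent coefficients at $s=-\frac12$ completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $K_p=\partial\calO_p$. By Remark \ref{rem:classical} we have $\Xi=\log\det Q_\rel(\omega)$. Theorem \ref{thm:E} gives the integrability of $(T_\rel)_{00}$ and, after substituting $\tau=\sqrt{\omega^2-m^2}$, formula \eqref{main1}. Theorem \ref{thm:F} holds for every $Z$, which gives \eqref{main2} and the statement about the derivative. Each $E^p_\reg$ is unchanged when $\calO_p$ is translated, because translations are unitary and commute with $H_\free$. The last statement therefore follows from Theorem \ref{thm:zeta}.
\end{proof}

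\appendix

\section{Bounds on the free Green's function and on smooth kernels}\label{app:free}

\begin{lemma}\label{lem:G}
The function $G$ is positive and smooth in $(\omega,x)$ for $x\neq0$. For every $r>0$ and every multi-index $\alpha$,
\[
\sup_{|x|\geq r}|\partial^\alpha G(x)|\leq C_{r,\alpha}(1+|\log\omega|)\,e^{-r\omega/3},\qquad
\int_{|x|\leq r}G\der x\leq C_r(1+|\log\omega|).
\]
\end{lemma}

\begin{proof}
We have $G=\int_0^\infty e^{-\omega^2t}p_t\der t$, where $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$. Since $d\geq2$, for $|x|\geq r$ we have
\[
|\partial^\alpha p_t(x)|\leq Ct^{-\frac{d+|\alpha|}2}e^{-\frac{r^2}{8t}}\leq C'(1+t)^{-1}e^{-\frac{r^2}{16t}} .
\]
Similarly $\int_{|x|\leq r}p_t\der x\leq\min(1,Ct^{-d/2})\leq C'(1+t)^{-1}$. It remains to note that $\frac{r^2}{16t}+\frac{\omega^2t}2\geq\frac{r\omega}3$ and that $\int_0^\infty(1+t)^{-1}e^{-\omega^2t/2}\der t\leq C(1+|\log\omega|)$.
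\end{proof}

\begin{lemma}\label{lem:trace}
For $w\in C_0^\infty(\R^{2d})$ supported in a fixed compact set, the operator on $\calB$ with form $\langle g\otimes f,w\rangle$ has trace norm at most $C\|w\|_{C^{2d+3}}$.
\end{lemma}

\begin{proof}
Expand $w$ in a Fourier series on a cube whose interior contains this set and $K\times K$. The coefficient of $e^{\rmi(a\cdot x+b\cdot y)}$ is at most $C(1+|a|+|b|)^{-2d-3}\|w\|_{C^{2d+3}}$ in modulus. With $\chi=\sum_p\chi_p$ we have $|\langle f,e^{\rmi a\cdot x}\rangle|\leq\|f\|_{H^{-1}}\|\chi e^{\rmi a\cdot x}\|_{H^1}$ for $f\in\calB$. Each exponential thus defines an operator of rank at most one and norm at most $C(1+|a|)(1+|b|)$. The resulting sum over a lattice in $\R^{2d}$ converges.
\end{proof}

\section{The relative tensor at the boundary}\label{app:bdry}

Theorem \ref{main} takes $\Sigma\subset\calE$ because $T_\ren$ is not defined on $\partial\calO$. In \cite{FS} the flux of $T_\rel$ is also computed on the boundary itself. We add this case for completeness.

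\begin{proposition}
The tensor $T_\rel$ extends smoothly from $\calE$ to $\overline\calE$. The first formula in \eqref{main2} holds for every smooth closed hypersurface $\Sigma\subset\overline\calE$ homologous to $\partial\calO_j$.
\end{proposition}

\begin{proof}
Fix $p$, and let $U'\subset U$ be the exterior collars of $\partial\calO_p$ of widths $r$ and $2r$, with $r$ small. Let $L$ be the compression of $R_K-R_{K_p}$ to $L^2(U)$. Its kernel is $\psi=\kappa_\rel+\sum_{q\neq p}\kappa_q$, where $\kappa_q$ is the kernel of $R_{K_q}-R_\free$. By Proposition \ref{prop:modes} these $\kappa_q$ are smooth on $\overline U\times\overline U$, with tame derivatives.

For $\phi\in L^2(U)$, the Cauchy--Schwarz inequality with \eqref{key}, followed by Young's inequality with Lemma \ref{lem:G}, gives
\[
\langle\phi,u_n\rangle^2\leq\langle\phi,G*\phi\rangle\leq C(1+|\log\omega|)\|\phi\|_{L^2}^2 .
\]
Hence $\|\kappa_\rel\|_{L^2(U\times U)}\leq C(1+|\log\omega|)\sum_n|\mu_n|$, and the Hilbert--Schmidt norm of $L$ is tame.

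Every $v$ in the range of $L$ lies in $H^1(U)$, vanishes on $\partial\calO_p$ and solves $\Delta v=\omega^2v$. Caccioppoli's inequality and iterated boundary regularity for $\Delta$ \cite[Theorem 4.18]{McLean} give
\[
\|\partial^\alpha v\|_{L^2(U')}\leq C_\alpha(1+\omega^2)^{|\alpha|}\|v\|_{L^2(U)} .
\]
So $v\mapsto\partial^\alpha v|_{U'}$ extends from this range to an operator $P_\alpha:L^2(U)\to L^2(U')$ with polynomially bounded norm. As $L$ is self-adjoint, $\partial_x^\alpha\partial_y^\beta\psi$ is the kernel of $P_\alpha LP_\beta^*$, and so has tame norm in $L^2(U'\times U')$. By Sobolev embedding $\psi$, and hence $\kappa_\rel$, is smooth on $\overline{U'}\times\overline{U'}$ with tame derivatives. The first claim now follows from Theorem \ref{thm:T}. By \eqref{Tmodes} and \eqref{div} the vector field $(T_\rel)_{ik}Z^i$ is divergence-free, so the second follows from Stokes' theorem on $\overline\calE$.
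\end{proof}

\end{document}
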